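\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Met}{\cat{Met}}
\newcommand{\MKH}{\cat{MetCH}}
\newcommand{\SMKH}{\cat{MetCH}_{\cat{sep}}}
\newcommand{\PKH}{\cat{PosCH}}
\newcommand{\Ninf}{\mathbb{N}_{\infty}}
\DeclareMathOperator{\ev}{ev}

\title[Exponentiable morphisms]{Exponentiable morphisms of metric compact
Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

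\begin{abstract}
  Hofmann and Prezado showed that exponentiability singles out the compact
  metric spaces among the separated metric compact Hausdorff spaces. Their
  theorem applies to every tensor satisfying Mulholland's inequality, and
  involves a metric condition which they solved for the Minkowski tensors.

  We extend this theorem from spaces to morphisms. A morphism of separated
  metric compact Hausdorff spaces is exponentiable if and only if it is open,
  it is exponentiable as a map of metric spaces, and the metric of its domain
  is continuous relative to the base. This determines the exponentiable
  morphisms of Nachbin spaces, and characterises Gromov--Hausdorff convergence
  by a universal property.

  We also complete the classification of exponentiable objects: for every
  tensor which is not a Minkowski tensor, they are exactly the finite
  partially ordered sets.
\end{abstract}

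\maketitle

\section*{Introduction}

A map \(f\colon X\to B\) can be regarded as a family of spaces indexed by
\(B\). One would like the function spaces of its fibres to form such a family
again, and the maps for which this is possible are called
\emph{exponentiable}: formally, the functor \(-\times_B X\) is required to
have a right adjoint \cite{Nie82,DT87}. Exponentiable objects are the case
\(B=1\). Exponentiable morphisms are known for partially ordered sets
\cite{Nie01} and for metric spaces \cite{CH06}, where they are described by
interpolation properties. For compact Hausdorff spaces they are the local
homeomorphisms, by a theorem of Cagliari and Mantovani \cite{CM91}.

Metric compact Hausdorff spaces \cite{HR18,Tho09} carry a compact Hausdorff
topology and a lower semicontinuous metric. They include both compact metric
spaces and the compact ordered spaces of Nachbin \cite{Nac65}, and the category
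of the separated ones has recently been shown to be dual to an infinitary
variety \cite{AH25,AH26}. Exponentiability in this setting was studied by
Hofmann and Prezado \cite{HP26}, for the monoidal structures induced by
operations \(\otimes\) on \([0,\infty]\) which satisfy Mulholland's inequality.
Their main theorem says that a separated space is \(\otimes\)-exponentiable
exactly if it is compact metric and \(\otimes\)-exponentiable as a metric
space. They solve the latter condition for the Minkowski tensors
\((u^p+v^p)^{1/p}\), and formulate a conjecture about the remaining tensors.
To our knowledge, exponentiable morphisms have been determined neither for
these spaces nor for Nachbin's.

The main result of this paper (Theorem~\ref{thm:main}) characterises the
\(\otimes\)-exponentiable \emph{morphisms}, for every tensor and over every
base. A morphism \(f\colon X\to B\) of separated spaces is
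\(\otimes\)-exponentiable if and only if it is open, it is
\(\otimes\)-exponentiable as a map of metric spaces, and, for every \(u\), the
function \(u\otimes d(x,y)\) is continuous on the set where
\(d(f(x),f(y))\leq u\). For \(B=1\) this is the theorem of \cite{HP26}, and for
discrete metrics it gives back the condition of \cite{CM91}. As further
special cases we obtain the exponentiable morphisms of Nachbin spaces
(Corollary~\ref{cor:nachbin}), and the fact that Gromov--Hausdorff convergent
sequences are exactly the families of fibres of \(+\)-exponentiable morphisms
over a convergent sequence (Corollary~\ref{cor:gh}). The theorem also covers
non-separated spaces, where the answer is different
(Remark~\ref{rem:separated}).

For objects we go beyond \cite{HP26} in two further ways. We prove that a
single \(\otimes\)-exponentiable metric space with a distance other than \(0\)
and \(\infty\) forces \(\otimes\) to be a Minkowski tensor
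(Theorem~\ref{thm:rigidity}). This is the conclusion at which the conjecture of
\cite{HP26} aims, although the conjecture itself fails
(Remark~\ref{rem:conjecture}). It yields an explicit list of the exponentiable
objects for every tensor (Corollary~\ref{cor:objects}). Finally, we drop the
assumption that the monoidal structure comes from an operation on
\([0,\infty]\). Any symmetric monoidal structure whose exponentiable objects
are the compact metric spaces is given by the sum of the metrics whenever one
factor is compact metric (Theorem~\ref{thm:unique}).

\section{Preliminaries}

Following \cite{Law73}, a \emph{metric} on a set \(X\) is a function
\(d\colon X\times X\to[0,\infty]\) which vanishes on the diagonal and satisfies
the triangle inequality. It is \emph{separated} if \(d(x,y)=d(y,x)=0\) implies
\(x=y\). A \emph{metric map} is a map which does not increase distances, and
\(\Met\) is the resulting category. The topology \emph{induced} by \(d\) is the
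one in which \(x_i\to x\) means that \(d(x,x_i)\to0\) and \(d(x_i,x)\to0\).

\begin{example}
  The following spaces are used throughout.
  \begin{enumerate}[(a)]
    \item The space \([0,\infty]\) has the metric \(\mu\) determined by
      \(\mu(a,b)\leq u\iff b\leq a+u\). Its subintervals carry the restricted
      metric, unless we say otherwise.
    \item For \(u<\infty\), the space \(2_u=\{0,1\}\) has \(d(0,1)=u\) and
      \(d(1,0)=\infty\). A metric map \(2_u\to X\) is a pair of points with
      \(d(x,y)\leq u\).
    \item A metric space with all distances in \(\{0,\infty\}\) is the same as
      an \emph{ordered set}, where \(x\leq y\) means \(d(x,y)=0\). Orders need
      not be antisymmetric; partial orders correspond to separated metrics.
  \end{enumerate}
\end{example}

A metric space is \emph{totally quasi-convex} if, whenever \(d(x,y)=u+v\) and
\(\varepsilon>0\), some point \(z\) satisfies \(d(x,z)\leq u+\varepsilon\) and
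\(d(z,y)\leq v+\varepsilon\). It is \emph{totally convex} if this also holds
for \(\varepsilon=0\). The two notions agree when the induced topology is
compact.

\begin{definition}[\cite{HR18}]
  A \emph{metric compact Hausdorff space} is a compact Hausdorff space \(X\)
  with a metric such that \(\{(x,y)\mid d(x,y)\leq u\}\) is closed in
  \(X\times X\) for every \(u\).
\end{definition}

With continuous metric maps as morphisms, these spaces form the category
\(\MKH\). We write \(\SMKH\) for the full subcategory of separated spaces, and
\(\PKH\) for that of separated ordered spaces, or \emph{Nachbin spaces}. Limits
in these categories are topological limits with the supremum metric. The spaces
\(2_u\), and \([0,\infty]\) with its usual compact topology, belong to
\(\SMKH\). An object of \(\SMKH\) is \emph{compact metric} if its topology is
induced by its metric. Since a continuous bijection from a compact space to a
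Hausdorff space is a homeomorphism, we have the following criterion (compare
\cite[Lemma~1.15]{HP26}).

\begin{lemma}
  \label{lem:compmet}
  For \(X\) in \(\SMKH\), the following are equivalent.
  \begin{enumerate}[(i)]
    \item \(X\) is compact metric.
    \item \(d\colon X\times X\to[0,\infty]\) is continuous.
    \item If \(x_i\to x\) in \(X\), then \(d(x,x_i)\to0\) and
      \(d(x_i,x)\to0\).
  \end{enumerate}
\end{lemma}

We need an extension theorem of Matou\v{s}kov\'a \cite[Theorem~2.4]{Mat00}, in
the form given in \cite[Corollary~3.4]{AH26}.

\begin{theorem}
  \label{thm:tietze}
  Let \(F\) be a closed subspace of a metric compact Hausdorff space \(X\), and
  let \(r<\infty\). Every continuous metric map \(F\to[0,r]\) extends to a
  continuous metric map \(X\to[0,r]\).
\end{theorem}

For a compact Hausdorff space \(T\), the \emph{Vietoris space} \(VT\) consists
of all closed subsets of \(T\), including the empty one. Its topology is
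generated by the sets \(\{K\mid K\subseteq U\}\) and
\(\{K\mid K\cap U\neq\varnothing\}\), with \(U\) open. It is compact Hausdorff,
the map \(t\mapsto\{t\}\) is continuous, the membership relation is closed in
\(T\times VT\), and taking direct images along a continuous map is continuous
(see \cite{Mic51}). We record two more standard properties.

\begin{lemma}
  \label{lem:vietoris}
  Let \(T\) and \(T'\) be compact Hausdorff spaces.
  \begin{enumerate}
    \item If \(W\subseteq T\times T'\) is closed, then
      \(\{(K,K')\mid K\times K'\subseteq W\}\) is closed in \(VT\times VT'\).
    \item If \(f\colon T\to T'\) is continuous and open, then
      \(t\mapsto f^{-1}(t)\) is a continuous map \(T'\to VT\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have \(K\times K'\not\subseteq W\) exactly if \(K\) meets \(U\) and \(K'\)
  meets \(U'\) for some open box \(U\times U'\) disjoint from \(W\). This gives
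  (1). For (2), the preimages of the generating open sets are
  \(T'\setminus f(T\setminus U)\) and \(f(U)\).
\end{proof}

The \emph{Minkowski tensors} are the operations
\(a\otimes_p b=(a^p+b^p)^{1/p}\) for \(1\leq p<\infty\), together with
\(a\otimes_\infty b=\max\{a,b\}\). Our last tool is their characterisation by
Bohnenblust.

\begin{theorem}[{\cite[Theorem~4.1]{Boh40}}]
  \label{thm:bohnenblust}
  Let \(N\) be a monotone, associative and commutative binary operation on
  \([0,\infty)\) with neutral element \(0\). Assume that \(N(ta,tb)=tN(a,b)\)
  for all \(t,a,b\geq0\), and that \(N(1,1)\leq2\). Then \(N=\otimes_p\) for
  some \(p\in[1,\infty]\).
\end{theorem}

The hypothesis \(N(1,1)\leq 2\) serves only to exclude the exponents
\(0<p<1\).

\section{Main results}

By a \emph{tensor} we mean a monotone, associative and commutative operation
\(\otimes\) on \([0,\infty]\), with neutral element \(0\), for which
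\emph{Mulholland's inequality}
\begin{displaymath}
  (u+v)\otimes(a+b)\leq(u\otimes a)+(v\otimes b)
\end{displaymath}
holds. This is the setting of \cite{HP26}. The axioms give
\begin{equation}
  \label{eq:lipschitz}
  \max\{u,a\}\leq u\otimes a\leq u+a
  \quad\text{and}\quad
  u\otimes(a+b)\leq(u\otimes a)+b,
\end{equation}
so that \(\otimes\) is continuous. We write \(Z\otimes X\) for the set
\(Z\times X\) with the metric \(d(z,z')\otimes d(x,x')\), and with the product
topology if \(Z\) and \(X\) are in \(\MKH\). For \(\otimes=+\) we write
\(Z\oplus X\).

Let \(\cat{C}\) be one of \(\Met\), \(\MKH\) and \(\SMKH\), and fix a morphism
\(f\colon X\to B\) of \(\cat{C}\), with fibres \(X_b=f^{-1}(b)\). For
\(g\colon Z\to B\), the subspace
\begin{displaymath}
  Z\otimes_B X=\{(z,x)\mid g(z)=f(x)\}\subseteq Z\otimes X
\end{displaymath}
is again an object of \(\cat{C}\) over \(B\).

\begin{definition}
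  The morphism \(f\) is \emph{\(\otimes\)-exponentiable in \(\cat{C}\)} if the
  functor \(-\otimes_B X\colon\cat{C}/B\to\cat{C}/B\) has a right adjoint.
\end{definition}

For \(\otimes=\max\) the space \(Z\otimes_B X\) is the pullback, and this is
the usual notion of exponentiable morphism. For \(B=1\) it is the notion of
\(\otimes\)-exponentiable space from \cite{HP26}. The operation \(\otimes_B\)
is a monoidal structure with unit \(B\) if \(\otimes=\max\) or \(B\) is
ordered, but we shall not need a unit.

As in the Cartesian case \cite{Nie82,DT87}, it is equivalent to ask that
\(-\otimes_B X\colon\cat{C}/B\to\cat{C}\) have a right adjoint \(R\). Indeed,
the forgetful functor \(\cat{C}/B\to\cat{C}\) is a left adjoint. Conversely,
given \(R\) and \(k\colon Y\to B\), the morphisms \(Z\otimes_B X\to Y\) over
\(B\) are represented by the pullback of \(Rk\) along the transpose
\(B\to RB\) of the projection \(B\otimes_B X\to B\).

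There is only one candidate for the points and the metric of \(RY\). Put
\begin{displaymath}
  P(Y)=\{(b,s)\mid b\in B,\ s\colon X_b\to Y\text{ in }\cat{C}\},
\end{displaymath}
and define a distance function on this set by
\begin{equation}
  \label{eq:distance}
  d((b,s),(c,t))\leq u
  \iff
  \begin{cases}
    d(b,c)\leq u,\text{ and}\\
    d(s(x),t(y))\leq u\otimes d(x,y)\text{ for all }x\in X_b,\ y\in X_c.
  \end{cases}
\end{equation}
This is legitimate because the values \(u\) satisfying the right-hand side form
a closed interval containing \(\infty\). The distance vanishes on the diagonal,
but it may violate the triangle inequality.

\begin{lemma}
  \label{lem:shape}
  If \(f\) is \(\otimes\)-exponentiable in \(\cat{C}\), then the underlying
  metric space of \(RY\) is \(P(Y)\), with its projection to \(B\), and the
  counit is \(\ev((b,s),x)=s(x)\).
\end{lemma}
\begin{proof}
  For \(b\colon1\to B\) we have \(1\otimes_B X=X_b\). Hence the counit
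  identifies the points of \(RY\) over \(b\) with the morphisms \(X_b\to Y\).
  Let \(u<\infty\). Both sides of \eqref{eq:distance}, with the left one read
  in \(RY\), imply \(d(b,c)\leq u\). In that case \(b\) and \(c\) define a
  morphism \(2_u\to B\). By adjunction, the left-hand side holds if and only if
  \(s\) and \(t\) combine to a morphism \(2_u\otimes_B X\to Y\), and this is
  what the right-hand side says.
\end{proof}

We first deal with metric spaces. The next proposition is due to \cite{CH06}
for \(\otimes=\max\) and to \cite[Theorem~2.4]{HP26} for \(B=1\), and the proof
uses their test functions.

\begin{proposition}
  \label{prop:met}
  A metric map \(f\colon X\to B\) is \(\otimes\)-exponentiable in \(\Met\) if
  and only if
  \begin{equation}
    \label{eq:interpolation}
    \inf_{z\in X_b}\big((u\otimes d(x,z))+(v\otimes d(z,y))\big)
    \leq(u+v)\otimes d(x,y)
  \end{equation}
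  for all \(x,y\in X\), \(b\in B\), \(u\geq d(f(x),b)\) and
  \(v\geq d(b,f(y))\).
\end{proposition}
\begin{proof}
  Assume \eqref{eq:interpolation}. Let \((a,s_1),(b,s_2),(c,s_3)\in P(Y)\) have
  consecutive distances \(u\) and \(v\). Then \(d(a,c)\leq u+v\) and, for
  \(x\in X_a\), \(z\in X_b\) and \(y\in X_c\),
  \begin{displaymath}
    d(s_1(x),s_3(y))\leq(u\otimes d(x,z))+(v\otimes d(z,y)).
  \end{displaymath}
  Taking the infimum over \(z\) shows that \(d((a,s_1),(c,s_3))\leq u+v\). So
  \(P(Y)\) is a metric space. By \eqref{eq:distance}, a map
  \(h\colon Z\otimes_B X\to Y\) is metric if and only if
  \(z\mapsto(g(z),h(z,-))\) is a metric map \(Z\to P(Y)\). Hence \(f\) is
  \(\otimes\)-exponentiable.

  Conversely, let \(f\) be \(\otimes\)-exponentiable, and let \(x,y,b,u,v\) be
  as in the statement. Put \(a=f(x)\) and \(c=f(y)\), and define maps from
  \(X_a\), \(X_b\) and \(X_c\) to \([0,\infty]\) by
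  \begin{displaymath}
    s_1=d(x,-),\qquad
    s_2=u\otimes d(x,-),\qquad
    s_3=\inf_{z\in X_b}\big(s_2(z)+(v\otimes d(z,-))\big).
  \end{displaymath}
  They are metric by \eqref{eq:lipschitz}, which also gives
  \(s_2(z)\leq s_1(x')+(u\otimes d(x',z))\) for \(x'\in X_a\) and \(z\in X_b\).
  Thus \(d((a,s_1),(b,s_2))\leq u\), while \(d((b,s_2),(c,s_3))\leq v\) by the
  definition of \(s_3\). By Lemma~\ref{lem:shape} the triangle inequality holds
  in \(P([0,\infty])\), so that
  \(s_3(y)\leq s_1(x)+((u+v)\otimes d(x,y))\). As \(s_1(x)=0\), this is
  \eqref{eq:interpolation}.
\end{proof}

For \(B=1\) we can solve \eqref{eq:interpolation} completely. The reason is
that every tensor is close to a Minkowski tensor as soon as one of its
arguments is small.

\begin{lemma}
  \label{lem:tangent}
  For every tensor \(\otimes\) there is \(p\in[1,\infty]\) such that
  \begin{enumerate}
    \item \(a\otimes b\leq a\otimes_p b\) for all \(a\) and \(b\);
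    \item for every \(\theta\in(0,1)\) there is \(w_0>0\) such that
      \(w\otimes r\geq\theta\,(w\otimes_p r)\) for all \(w\leq w_0\) and all
      \(r\in[0,\infty]\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  For \(t>0\) and finite \(a,b\), put \(N_t(a,b)=t^{-1}((ta)\otimes(tb))\). The
  function \(\varphi(t)=(ta)\otimes(tb)\) is monotone and subadditive. Hence
  \(\varphi(s)\leq\lceil s/t\rceil\varphi(t)\), and therefore
  \begin{displaymath}
    N_s(a,b)\leq(1+t/s)\,N_t(a,b)\qquad(s,t>0).
  \end{displaymath}
  It follows that \(N(a,b)=\lim_{t\to0}N_t(a,b)\) exists and equals
  \(\sup_{s>0}N_s(a,b)\). In particular, \(a\otimes b\leq N(a,b)\leq a+b\).

  Each \(N_t\) is monotone, associative and commutative, with neutral element
  \(0\). By \eqref{eq:lipschitz} it is \(1\)-Lipschitz in each variable. So the
  convergence is uniform on bounded sets, and \(N\) inherits all these
  properties. By construction \(N\) is homogeneous.
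  Theorem~\ref{thm:bohnenblust} gives \(N=\otimes_p\) for some \(p\), which
  proves (1).

  On the segment \(a+b=1\) we have \(N\geq\frac12\), and \(N_t\to N\)
  uniformly. Hence there is \(\tau>0\) such that the inequality in (2) holds
  whenever \(w+r\leq\tau\). Put \(w_0=(1-\theta)\tau\). If \(w\leq w_0\) and
  \(w+r>\tau\), then \(w\leq(1-\theta)(w+r)\), and so
  \(w\otimes r\geq r\geq\theta(w+r)\geq\theta\,(w\otimes_p r)\).
\end{proof}

\begin{theorem}
  \label{thm:rigidity}
  If the tensor \(\otimes\) is not a Minkowski tensor, then a metric space is
  \(\otimes\)-exponentiable in \(\Met\) if and only if it is an ordered set.
\end{theorem}
\begin{proof}
  An ordered set satisfies \eqref{eq:interpolation}: take \(z=x\). Now let
  \(X\) be \(\otimes\)-exponentiable, and suppose that \(\delta=d(x,y)\) is
  neither \(0\) nor \(\infty\). We show that \(\otimes=\otimes_p\), with \(p\)
  as in Lemma~\ref{lem:tangent}. For \(p=\infty\) this follows from
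  Lemma~\ref{lem:tangent}(1) and \eqref{eq:lipschitz}, so let \(p<\infty\).

  By induction on \(n\), condition \eqref{eq:interpolation} gives
  \begin{displaymath}
    \inf_{x=z_0,z_1,\dots,z_n=y}\ \sum_{i=1}^n w\otimes d(z_{i-1},z_i)
    \leq(nw)\otimes d(x,y)
  \end{displaymath}
  for all \(w\) and all pairs of points. Fix \(u<\infty\) and
  \(\theta\in(0,1)\), and choose \(n\) so large that \(w=u/n\leq w_0\). By
  Lemma~\ref{lem:tangent}(2), Minkowski's inequality and the triangle
  inequality, each of these sums is at least
  \begin{displaymath}
    \theta\sum_{i=1}^n w\otimes_p d(z_{i-1},z_i)
    \geq\theta\Big(u\otimes_p\sum_{i=1}^n d(z_{i-1},z_i)\Big)
    \geq\theta\,(u\otimes_p\delta).
  \end{displaymath}
  Letting \(\theta\to1\) and using Lemma~\ref{lem:tangent}(1), we obtain
  \(u\otimes\delta=u\otimes_p\delta\). In other words, \(\delta\) belongs to
  \begin{displaymath}
    S=\{a\in[0,\infty)\mid u\otimes a=u\otimes_p a\text{ for all }u<\infty\}.
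  \end{displaymath}

  For \(0<t<1\), Mulholland's inequality and Lemma~\ref{lem:tangent}(1) give
  \begin{align*}
    u\otimes_p\delta=u\otimes\delta
    &\leq\big((tu)\otimes(t\delta)\big)
      +\big(((1-t)u)\otimes((1-t)\delta)\big)\\
    &\leq t\,(u\otimes_p\delta)+(1-t)(u\otimes_p\delta).
  \end{align*}
  So equality holds in each summand, and
  \((tu)\otimes(t\delta)=(tu)\otimes_p(t\delta)\) for all \(u\). Hence
  \([0,\delta]\subseteq S\). Finally, for \(a,b\in S\), associativity gives
  \begin{displaymath}
    u\otimes(a\otimes_p b)=u\otimes(a\otimes b)=(u\otimes a)\otimes b
    =u\otimes_p(a\otimes_p b).
  \end{displaymath}
  Thus \(a\in S\) implies \(2^{1/p}a\in S\). It follows that
  \(S=[0,\infty)\), that is, \(\otimes=\otimes_p\).
\end{proof}

\begin{remark}
  \label{rem:conjecture}
  The route to such a result proposed in
  \cite[Corollary~2.7 and Remark~2.8]{HP26} is the conjecture that, unless
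  \(\otimes\) is a Minkowski tensor, the equation
  \begin{displaymath}
    (r\otimes u_1)+((\delta-r)\otimes u_2)=\delta\otimes(u_1+u_2)
  \end{displaymath}
  has no solution \(r\in[0,\delta]\) when \(\delta\) and \(u_1+u_2\) are
  positive and finite. This fails even if \(u_1\) and \(u_2\) are both required
  to be positive. The function \(\gamma(t)=\max\{t,t^2\}\) is a convex
  increasing bijection of \([0,\infty)\), and \(\log\gamma(e^t)\) is convex. By
  \cite[Theorem~1]{Mul49}, these properties ensure that
  \(a\otimes b=\gamma^{-1}(\gamma(a)+\gamma(b))\) is a tensor. It agrees with
  \(+\) when \(a+b\leq1\), whereas \(1\otimes1=\sqrt2\), so it is not a
  Minkowski tensor. Yet every \(r\in[0,\delta]\) is a solution when
  \(\delta+u_1+u_2\leq1\).
\end{remark}

We turn to metric compact Hausdorff spaces, beginning with necessary
conditions. From now on \(\cat{C}\) is \(\MKH\) or \(\SMKH\). For \(u<\infty\)
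we consider the closed set
\begin{displaymath}
  E_u=\{(x,y)\in X\times X\mid d(f(x),f(y))\leq u\}.
\end{displaymath}

\begin{proposition}
  \label{prop:necessary}
  If \(f\) is \(\otimes\)-exponentiable in \(\cat{C}\), then
  \begin{enumerate}
    \item \(f\) is open;
    \item for every \(u<\infty\), the map \((x,y)\mapsto u\otimes d(x,y)\) is
      continuous on \(E_u\);
    \item \(f\) is \(\otimes\)-exponentiable in \(\Met\);
    \item if \(\cat{C}=\MKH\), then \(f\) is locally injective, that is, the
      diagonal is open in \(X\times_B X\).
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) Let \(U\subseteq X\) be open, and put \(I=B\setminus f(U)\). Let
  \(\beta I\) be the Stone--\v{C}ech compactification of the discrete set
  \(I\), ordered by equality, and let \(g\colon\beta I\to B\) extend the
  inclusion. This is the coproduct in \(\cat{C}/B\) of the points \(b\in I\).
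  Hence \(\beta I\otimes_B X\) is the coproduct in \(\cat{C}\) of the fibres
  \(X_b\), \(b\in I\). All coproduct injections factor through the closed
  subspace \(\{(z,x)\mid x\notin U\}\). So the inclusion of this subspace has a
  section, and is therefore surjective. This means that \(g(\beta I)\) does not
  meet \(f(U)\). Thus \(I=g(\beta I)\), which is closed.

  (2) The map is lower semicontinuous, because \(d\) is and \(u\otimes-\) is
  monotone and continuous. For upper semicontinuity, let
  \((x_i,y_i)\to(x,y)\) be a net in \(E_u\) with \(u\otimes d(x_i,y_i)>r\) for
  all \(i\). We have to show that \(u\otimes d(x,y)\geq r\).

  For each \(i\), the points \(f(x_i)\) and \(f(y_i)\) define a morphism
  \(2_u\to B\). In the corresponding space \(2_u\otimes_B X\), the distance
  from \((0,x_i)\) to \((1,y_i)\) exceeds \(r\). By Theorem~\ref{thm:tietze},
  some morphism \(2_u\otimes_B X\to[0,\infty]\) takes the values \(0\) and
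  \(r\) at these two points. Its transpose is a pair of points \(p_i,q_i\) of
  \(R[0,\infty]\), over \(f(x_i)\) and \(f(y_i)\), with
  \begin{displaymath}
    d(p_i,q_i)\leq u,\qquad\ev(p_i,x_i)=0,\qquad\ev(q_i,y_i)=r.
  \end{displaymath}
  By compactness we may pass to a subnet along which \(p_i\to p\) and
  \(q_i\to q\). Then \(p\) and \(q\) lie over \(f(x)\) and \(f(y)\), and
  \(d(p,q)\leq u\) by lower semicontinuity. Since \(\ev\) is continuous,
  \(\ev(p,x)=0\) and \(\ev(q,y)=r\). Now \eqref{eq:distance} gives
  \(r\leq u\otimes d(x,y)\).

  (3) By (2) with \(u=0\), the metric is continuous on each
  \(X_b\times X_b\). A metric map \(s\colon X_b\to[0,\infty]\) satisfies
  \(s(x')\leq s(x)+d(x,x')\) and \(s(x)\leq s(x')+d(x',x)\), and is therefore
  continuous. So the maps \(s_1,s_2,s_3\) from the proof of
  Proposition~\ref{prop:met} are morphisms of \(\cat{C}\), and that proof
  yields \eqref{eq:interpolation}.

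  (4) Otherwise there is a net \((x_i,y_i)\to(x,x)\) in \(X\times_B X\) with
  \(x_i\neq y_i\). Let \(Y\) be the unit interval with all distances equal to
  \(0\), so that every continuous map into \(Y\) is a morphism. Urysohn's lemma
  gives points \(p_i\in RY\) over \(f(x_i)\) with \(\ev(p_i,x_i)=0\) and
  \(\ev(p_i,y_i)=1\). A cluster point \(p\) of \((p_i)\) then satisfies
  \(0=\ev(p,x)=1\), a contradiction.
\end{proof}

For the converse we need a topology on \(P(Y)\). Pointwise convergence, which
is used in \cite{HP26}, is not available, since the maps in \(P(Y)\) have
different domains. Instead we use the classical device of identifying a partial
map with its graph (see \cite{Kur55}). This makes \(P(Y)\) a subspace of
\(B\times V(X\times Y)\).

\begin{lemma}
  \label{lem:object}
  Assume that \(f\) satisfies (1)--(4) of Proposition~\ref{prop:necessary}, and
  let \(Y\) be in \(\cat{C}\). Then \(P(Y)\to B\) is an object of
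  \(\cat{C}/B\).
\end{lemma}
\begin{proof}
  For \(u<\infty\), consider the subset
  \begin{displaymath}
    W_u=\{((x,y),(x',y'))\mid(x,x')\in E_u\text{ and }
      d(y,y')\leq u\otimes d(x,x')\}
  \end{displaymath}
  of \((X\times Y)^2\). It is closed: the left-hand side of the inequality is
  lower semicontinuous, and the right-hand side is continuous on the closed set
  \(E_u\). As \(f\) is open, Lemma~\ref{lem:vietoris} shows that the conditions
  \begin{equation}
    \label{eq:graph}
    \pi_X(\Gamma)=X_b\quad\text{and}\quad\Gamma\times\Gamma\subseteq W_0
  \end{equation}
  define a closed set of pairs \((b,\Gamma)\in B\times V(X\times Y)\). A map
  between compact Hausdorff spaces is continuous if and only if its graph is
  closed. So \(P(Y)\) consists of those pairs satisfying \eqref{eq:graph} for
  which the relation \(\Gamma\) is single-valued.

  If \(\cat{C}=\SMKH\), this is automatic, since \((x,y),(x,y')\in\Gamma\)
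  implies \(d(y,y')=d(y',y)=0\). If \(\cat{C}=\MKH\), it amounts to
  \(\Gamma\times\Gamma\subseteq G\), where
  \begin{displaymath}
    G=\{((x,y),(x',y'))\mid f(x)=f(x')\text{ and }
      (x\neq x'\text{ or }y=y')\},
  \end{displaymath}
  and \(G\) is closed by (4). In both cases \(P(Y)\) is closed in
  \(B\times V(X\times Y)\), hence compact Hausdorff.

  By (3) and the proof of Proposition~\ref{prop:met}, the distance
  \eqref{eq:distance} is a metric. We have
  \(d((b,\Gamma),(c,\Delta))\leq u\) if and only if \(d(b,c)\leq u\) and
  \(\Gamma\times\Delta\subseteq W_u\), which is a closed condition by
  Lemma~\ref{lem:vietoris}. So \(P(Y)\) is in \(\MKH\), and its projection to
  \(B\) is a morphism. Finally, let \(B\) and \(Y\) be separated, and let
  \((b,s)\) and \((c,t)\) be at distance \(0\) in both directions. Then
  \(b=c\), and taking \(x=y\) in \eqref{eq:distance} gives \(s=t\).
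\end{proof}

\begin{lemma}
  \label{lem:universal}
  Under the same hypotheses, \(\ev\colon P(Y)\otimes_B X\to Y\) is a morphism.
  For all morphisms \(g\colon Z\to B\) and \(h\colon Z\otimes_B X\to Y\) of
  \(\cat{C}\), there is a unique morphism \(\widehat h\colon Z\to P(Y)\) over
  \(B\) with \(\ev(\widehat h(z),x)=h(z,x)\).
\end{lemma}
\begin{proof}
  Necessarily \(\widehat h(z)=(g(z),h(z,-))\). Both \(\ev\) and \(\widehat h\)
  are metric by \eqref{eq:distance}, so it remains to see that their graphs are
  closed. The graph of \(\ev\) consists of the triples \(((b,\Gamma),x,y)\)
  with \((x,y)\in\Gamma\), and membership is a closed relation. Let
  \(H\subseteq Z\times(X\times Y)\) be the graph of \(h\), a closed set. The
  graph of \(\widehat h\) is
  \begin{displaymath}
    \{(z,(b,\Gamma))\in Z\times P(Y)\mid g(z)=b\text{ and }
      \{z\}\times\Gamma\subseteq H\},
  \end{displaymath}
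  which is closed by Lemma~\ref{lem:vietoris}.
\end{proof}

Propositions~\ref{prop:met} and \ref{prop:necessary}, together with
Lemmas~\ref{lem:object} and \ref{lem:universal}, prove our main result.

\begin{theorem}
  \label{thm:main}
  Let \(\otimes\) be a tensor. A morphism \(f\colon X\to B\) of \(\SMKH\) is
  \(\otimes\)-exponentiable in \(\SMKH\) if and only if
  \begin{enumerate}[(a)]
    \item \(f\) is open;
    \item for every \(u<\infty\), the map \((x,y)\mapsto u\otimes d(x,y)\) is
      continuous on \(\{(x,y)\mid d(f(x),f(y))\leq u\}\); and
    \item \(f\) is \(\otimes\)-exponentiable in \(\Met\), that is, it satisfies
      \eqref{eq:interpolation}.
  \end{enumerate}
  A morphism of \(\MKH\) is \(\otimes\)-exponentiable in \(\MKH\) if and only
  if it is a local homeomorphism and satisfies (b) and (c).
\end{theorem}

\begin{example}
  For every tensor, none of the three conditions follows from the other two.
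  Let \(\Ninf\) be the one-point compactification of \(\mathbb{N}\), ordered by
  equality. The inclusion \(\{\infty\}\to\Ninf\) fails only (a). The inclusion
  of chains \(\{0<2\}\to\{0<1<2\}\) fails only (c). Next, let \(B\) be
  \(\Ninf\times\{0,1\}\) with the relations \((n,0)<(n,1)\) for all
  \(n\in\Ninf\), and let \(X\) be the same topological space with the single
  relation \((\infty,0)<(\infty,1)\). The identity map \(X\to B\) fails only
  (b). Its fibres are singletons, so (b) is stronger than continuity of the
  metric on \(X\times_B X\).
\end{example}

Over a compact metric base, the theorem takes the same form as that of
\cite{HP26}.

\begin{corollary}
  \label{cor:base}
  Let \(B\) be compact metric. A morphism \(f\colon X\to B\) of \(\SMKH\) is
  \(\otimes\)-exponentiable in \(\SMKH\) if and only if \(X\) is compact metric
  and \(f\) is \(\otimes\)-exponentiable in \(\Met\).
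\end{corollary}
\begin{proof}
  Assume (b), and let \(x_i\to x\) and \(0<u<\infty\). Eventually
  \((x,x_i)\in E_u\), so
  \(\limsup d(x,x_i)\leq\lim u\otimes d(x,x_i)=u\). The same holds for
  \(d(x_i,x)\), and \(X\) is compact metric by Lemma~\ref{lem:compmet}.

  Conversely, let \(X\) be compact metric and assume (c). Then (b) holds by
  Lemma~\ref{lem:compmet}. If \(d(f(x),b)\) and \(d(b,f(x))\) are at most
  \(u\in(0,\infty)\), then \eqref{eq:interpolation} with \(y=x\) and \(v=u\)
  gives \(z\in X_b\) with \(d(x,z)+d(z,x)<3u\). Hence \(f\) is open.
\end{proof}

\begin{corollary}
  \label{cor:objects}
  The \(\otimes\)-exponentiable objects of \(\SMKH\) are
  \begin{itemize}
    \item the compact metric spaces, if \(\otimes=+\);
    \item the totally convex compact metric spaces, if \(\otimes=\otimes_p\)
      with \(1<p\leq\infty\);
    \item the finite partially ordered sets, for every other tensor.
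  \end{itemize}
  The \(\otimes\)-exponentiable objects of \(\MKH\) are the finite metric
  spaces if \(\otimes=+\), and the finite ordered sets otherwise.
\end{corollary}
\begin{proof}
  In \(\Met\), every space is \(+\)-exponentiable \cite{Law73}. For
  \(1<p\leq\infty\), the \(\otimes_p\)-exponentiable spaces are the totally
  quasi-convex ones (\cite{CH06} and \cite[Corollary~2.6]{HP26}). All other
  tensors are covered by Theorem~\ref{thm:rigidity}. Since a partial order
  induces the discrete topology, the first assertion follows from
  Corollary~\ref{cor:base}. The second follows from Theorem~\ref{thm:main},
  because \(X\to1\) is a local homeomorphism exactly if \(X\) is finite, and a
  finite totally convex space has no distances other than \(0\) and \(\infty\).
\end{proof}

\begin{remark}
  \label{rem:separated}
  The first two items are \cite[Corollary~2.20]{HP26}. That corollary and
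  \cite[Theorem~2.19]{HP26} are stated for exponentiability of a separated
  space in \(\MKH\). As we have just seen, they have to be read in \(\SMKH\).
  Their proof uses that morphisms into intervals separate the points of the
  target \(Y\), and this requires \(Y\) to be separated.
\end{remark}

The next consequence extends the theorem of \cite{CM91} to Nachbin spaces.

\begin{corollary}
  \label{cor:nachbin}
  A morphism \(f\colon X\to B\) of \(\PKH\) is exponentiable in \(\PKH\) if and
  only if
  \begin{enumerate}[(a)]
    \item \(f\) is a local homeomorphism;
    \item \(\{(x,y)\mid x\leq y\}\) is open in
      \(\{(x,y)\mid f(x)\leq f(y)\}\); and
    \item whenever \(x\leq y\) and \(f(x)\leq b\leq f(y)\), there is
      \(z\in X_b\) with \(x\leq z\leq y\).
  \end{enumerate}
\end{corollary}
\begin{proof}
  For ordered spaces and \(\otimes=\max\), conditions (b) and (c) are those of
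  Theorem~\ref{thm:main}. By antisymmetry, (b) implies that the diagonal is
  open in \(X\times_B X\). So the three conditions together say that \(f\) is
  exponentiable in \(\SMKH\). If \(Y\) is ordered, then the right-hand side of
  \eqref{eq:distance} is the same for all finite \(u\). Hence \(P(Y)\) is
  ordered, and the adjunction restricts to \(\PKH\).

  Conversely, let \(f\) be exponentiable in \(\PKH\). The test objects \(1\),
  \(2_0\) and \(\beta I\) lie in \(\PKH\). Moreover, a map from an ordered set
  to \([0,\infty]\) is metric exactly if it is monotone as a map to the Nachbin
  space \(([0,\infty],\geq)\). So the proofs of Lemma~\ref{lem:shape} and
  Proposition~\ref{prop:necessary}(1)--(3) apply, with this target and with
  \(u=v=0\). They show that \(f\) is open and satisfies (b) and (c).
\end{proof}

In contrast, exponentiable morphisms of \(\SMKH\) need not be locally trivial.
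We call a metric \emph{classical} if it is symmetric, separated and finite, and
refer to \cite[Chapter~7]{BBI01} for the Gromov--Hausdorff distance.

\begin{corollary}
  \label{cor:gh}
  Let \(X_n\), \(n\in\Ninf\), be non-empty classical compact metric spaces.
  Then \(X_n\to X_\infty\) in the Gromov--Hausdorff sense if and only if some
  \(+\)-exponentiable morphism \(f\colon X\to\Ninf\) of \(\SMKH\) has, for
  every \(n\), its fibre over \(n\) isometric to \(X_n\).
\end{corollary}
\begin{proof}
  Over \(\Ninf\) and for \(\otimes=+\), condition (c) of
  Theorem~\ref{thm:main} always holds, and (b) says that \(d\) is continuous on
  \(E_0=X\times_{\Ninf}X\).

  Suppose that \(X_n\to X_\infty\). Choose metrics on the disjoint unions
  \(X_n\sqcup X_\infty\) which extend the given ones and for which the
  Hausdorff distance between the two parts tends to \(0\). Gluing along
  \(X_\infty\) gives a compact metric space \(T\) in which \(X_n\to X_\infty\)
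  in the Hausdorff distance. Then \(X=\{(n,x)\mid x\in X_n\}\) is closed in
  \(\Ninf\times T\), its projection to \(\Ninf\) is open, and \(d\) is
  continuous on \(E_0\).

  Conversely, let \(f\) be given, and let \(\varepsilon>0\). On the compact
  space \(E_0\) the metric is real-valued and uniformly continuous. So \(X\)
  has a finite open cover such that \(d\) varies by at most \(\varepsilon\) on
  \((U\times U')\cap E_0\), for any two members \(U\) and \(U'\). Let
  \(U_1,\dots,U_m\) be the members which meet \(X_\infty\). Since \(f\) is
  closed and open, for large \(n\) the fibre \(X_n\) is covered by these sets
  and meets each of them. Lying in a common \(U_j\) is then a correspondence
  between \(X_n\) and \(X_\infty\) of distortion at most \(\varepsilon\). Hence
  their Gromov--Hausdorff distance is at most \(\varepsilon/2\)
  \cite[Theorem~7.3.25]{BBI01}.
\end{proof}

By Corollary~\ref{cor:objects}, addition is the only tensor whose exponentiable
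objects are all compact metric spaces. We finish with a version of this
statement for arbitrary symmetric monoidal structures, in the spirit of
\cite{FLK80}. The argument for its first assertion is adapted from
\cite[Proposition~2.9]{HP26}.

\begin{theorem}
  \label{thm:unique}
  Let \(\boxtimes\) be any symmetric monoidal structure on \(\SMKH\). Every
  \(\boxtimes\)-exponentiable object is compact metric. The converse holds if
  and only if \(-\boxtimes X\cong-\oplus X\) for every compact metric space
  \(X\).
\end{theorem}
\begin{proof}
  The endomorphisms of the unit commute, and they include the constant maps. So
  the unit is \(\varnothing\) or \(1\). In the first case \(-\boxtimes X\)
  preserves the initial object only for \(X=\varnothing\), and both assertions
  follow. Assume therefore that the unit is \(1\).

  Let \(-\boxtimes X\) have a right adjoint \([X,-]\). The points of \([X,Y]\)
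  are the morphisms \(X\to Y\), and evaluation at \(x\colon1\to X\) is the
  morphism \([X,Y]\cong[X,Y]\boxtimes1\to[X,Y]\boxtimes X\to Y\). Hence
  \([X,Y]\) is, topologically, a closed subspace of \(\prod_{x\in X}Y\), and
  its metric is at least the supremum metric. By Theorem~\ref{thm:tietze}, a
  metric map \(X\to[0,1]\) agrees on each finite subset with some morphism, so
  it is itself continuous. Applying this to \(\min\{1,d(x,-)\}\) and
  \(1-\min\{1,d(-,x)\}\), we see from Lemma~\ref{lem:compmet} that \(X\) is
  compact metric.

  By Corollary~\ref{cor:objects}, the functor \(-\oplus X\) has a right adjoint
  \([X,-]_+\), and by \eqref{eq:distance} it carries the supremum metric. The
  identity maps form a natural monomorphism \([X,-]\to[X,-]_+\). Its mate
  \(Z\oplus X\to Z\boxtimes X\), \((z,x)\mapsto z\boxtimes x\), is therefore an
  epimorphism, and epimorphisms in \(\SMKH\) are surjective \cite{AH25}. Its
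  composite with the canonical morphism \(Z\boxtimes X\to Z\times X\) is the
  identity on points. So we may identify \(Z\boxtimes X\), naturally in \(Z\),
  with the topological product, equipped with a metric between the maximum and
  the sum. Since the spaces \(2_u\) detect the metric of \([X,Y]\), we also
  have
  \begin{equation}
    \label{eq:detect}
    2_u\boxtimes X=2_u\oplus X\text{ for all }u<\infty
    \implies
    Z\boxtimes X=Z\oplus X\text{ for all }Z.
  \end{equation}

  Now assume that all compact metric spaces are \(\boxtimes\)-exponentiable.
  Fix \(a<\infty\), and let \(D(u)\) be the distance from \((0,0)\) to
  \((1,1)\) in \(2_u\boxtimes2_a\). Then \(a\leq D(u)\leq u+a\), and all other
  distances agree with those of \(2_u\oplus2_a\). Let \(T=\{0,1,2\}\) be the
  pushout of two copies of \(2_u\) joined end to end. Then \(T\boxtimes2_a\) is
  a pushout of two copies of \(2_u\boxtimes2_a\). The map to \([0,\infty]\)
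  given by
  \begin{displaymath}
    (i,0)\mapsto iu,\quad(0,1)\mapsto a,\quad(1,1)\mapsto D(u),\quad
    (2,1)\mapsto u+D(u)
  \end{displaymath}
  is metric on each copy, hence on \(T\boxtimes2_a\). Restricting it along the
  inclusion \(2_{2u}\to T\) of the endpoints gives \(D(2u)\geq u+D(u)\).
  Consequently
  \begin{displaymath}
    D(u)-u\geq D(2^{-n}u)-2^{-n}u\geq a-2^{-n}u
  \end{displaymath}
  for all \(n\), and \(D(u)=u+a\). By \eqref{eq:detect},
  \(Z\boxtimes2_a=Z\oplus2_a\) for all \(Z\). The symmetry of \(\boxtimes\)
  swaps the coordinates, by naturality. Hence \(2_a\boxtimes X=2_a\oplus X\)
  for every compact metric space \(X\) and all \(a<\infty\), and
  \eqref{eq:detect} gives \(-\boxtimes X\cong-\oplus X\). The reverse
  implication follows from Corollary~\ref{cor:objects}.
\end{proof}

\end{document}
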